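\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{sumthm}[theorem]{Summary Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
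\newcommand{\US}{\overline{\mathcal{U}}}
\newcommand{\VS}{\overline{\mathcal{V}}}
\newcommand{\WS}{\overline{\mathcal{W}}}
\newcommand{\ES}{\overline{E}}
\newcommand{\FS}{\overline{F}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\lb}{\leq_{\mathrm{b}}}
\newcommand{\lk}{\leq_{\mathrm{K}}}
\newcommand{\tl}{\trianglelefteq}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ns}{{}^{*}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\rs}{\!\upharpoonright\!}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\ }

\begin{document}

\title{Keisler's Order on Graph Sequences is a Gamified Kat\v{e}tov Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

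\begin{abstract}
We determine Keisler's order on the simple theories that Malliaris and Shelah build over sequences of finite bipartite graphs. The graphs define finite upper sets. One theory lies below another exactly when the products of its upper sets are Kat\v{e}tov reducible to a fixed Fubini power of products for the other, with boundedly many intersections allowed. This is a bounded form of the gamified Kat\v{e}tov order, which Kihara and Ng introduced to describe subtoposes of the Effective Topos. It supplies a link with Keisler's order of the kind they asked for.

The same condition decides which inequalities between an associated family of cardinal invariants hold in all forcing extensions. On these theories Keisler's order is therefore arithmetical. We deduce that every non-trivial interval contains a copy of $\mathcal{P}(\w)/\Fin$, and that Keisler equivalence cannot be classified by countable structures.
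\end{abstract}

\maketitle

An upper set $\U$ can be used as an oracle: a player secretly holds a set $A\in\U$, and the oracle returns a point of $A$. Realising a type is a similar task, except that many sets are held at once and one point must lie in all of them. The theme of this paper is that the resemblance can be made exact. For a large family of first-order theories, realising the types of one theory suffices for realising those of another precisely when a finite oracle game can be won.

The comparison of theories that we use is due to Keisler \cite{Kei67}.

\begin{definition}
Let $T$ be a complete countable theory and $D$ a regular ultrafilter on a set $I$ of size $\lambda$. We say that $D$ \emph{saturates} $T$ if $M^I/D$ is $\lambda^+$-saturated for some, equivalently every, $M\models T$. \emph{Keisler's order} is defined by $T_0\tl T_1$ if every regular ultrafilter that saturates $T_1$ also saturates $T_0$.
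\end{definition}

This definition quantifies over ultrafilters on all cardinals. The game that will replace it is played on finite sets, and comes from the study of Lawvere--Tierney topologies.

\section{Introduction}

Keisler's order has two classes of stable theories \cite[Chapter VI]{Sh90}. Among simple unstable theories it is far larger. Malliaris and Shelah found an infinite descending chain \cite{MS18}, and then a copy of $\mathcal{P}(\w)/\Fin$ \cite{MS21}. The theories in the second result are bipartite random graphs whose edges are restricted by a sequence $\ES$ of finite graphs. We denote them $T_{\ES}$ (Definition~\ref{def:theory}). The same authors later embedded the Turing degrees into Keisler's order \cite{MS24}.

Hyland had embedded the Turing degrees into a different order, that of the Lawvere--Tierney topologies on the Effective Topos \cite{Hyl82}. Lee and van Oosten \cite{LvO13} and Kihara \cite{Kih23} made this order concrete, and Kihara and Ng \cite{KN26} connected it with the Kat\v{e}tov order. Here are the two results from which we start.

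\begin{sumthm}\label{sum}\hfill
\begin{enumerate}[label=(\roman*)]
\item \textup{(\cite{MS21})} There is a sequence of sparse finite bipartite graphs with the following property. Among the theories $T_{\ES}$ obtained by replacing some of its terms with complete bipartite graphs, Keisler's order contains a copy of $\mathcal{P}(\w)/\Fin$.
\item \textup{(\cite[Theorem A]{KN26})} An upper set $\U$ on $\w$ is below $\V$ in the gamified Kat\v{e}tov order iff $\U$ is Kat\v{e}tov below a well-founded iterated Fubini power of $\V$. The computable version of this order is the order of the basic Lawvere--Tierney topologies.
\end{enumerate}
\end{sumthm}

Kihara and Ng were led to (ii) by the coincidence of the two embeddings of the Turing degrees. In \cite[\S7.4]{KN26} they ask whether one combinatorial mechanism lies behind both. In particular, they ask how the order arising in (i) compares with the Kat\v{e}tov order, how it responds to Fubini powers, and whether it extends beyond ideals.

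The proof of (i) chooses graphs whose growth rates are far enough apart to be separated by a chain condition. It does not give a way to compare two arbitrary sequences. This suggests a precise form of the question.

\begin{problem}\label{prob:main}
Given graph sequences $\ES$ and $\FS$, decide from the finite graphs whether $T_{\ES}\tl T_{\FS}$.
\end{problem}

\subsection*{Discussion of Main Results}
Call a sequence $\US=(\U_k)_{k\in\w}$ of upper sets on finite sets \emph{graded} if, for each $r$, any $r$ members of $\U_k$ have a common point once $k$ is large. A graph sequence $\ES$ gives a graded sequence $\Nb(\ES)$, whose terms are generated by the neighbourhoods in its graphs. Write $\U_{[m,m')}$ for the upper set generated by the products $\prod_{m\leq k<m'}A_k$ with $A_k\in\U_k$. Write $\V^{\cap f}$ for the upper set of non-empty intersections of $f$ members of $\V$.

\begin{definition}\label{def:lb}
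The \emph{bounded gamified Kat\v{e}tov order} on graded sequences is defined as follows. We put $\US\lb\VS$ if there are $m\geq0$ and $f,n\geq1$ such that, for every $m'>m$, there is $L$ with
\[
\U_{[m,m')}\ \lk\ \Big((\V^{\cap f})_{[0,L)}\Big)^{\otimes n}.
\]
\end{definition}

Our main result solves Problem~\ref{prob:main}.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{mA}
For graph sequences $\ES$ and $\FS$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $T_{\ES}\tl T_{\FS}$.
\item Every regular ultrafilter on $\w_1$ that saturates $T_{\FS}$ saturates $T_{\ES}$.
\item $\Nb(\ES)\lb\Nb(\FS)$.
\end{enumerate}
\end{maintheorem}

\begin{itemize}
\item For the \textbf{model theorist}, condition (iii) is an arithmetical statement about the two sequences. So on this family Keisler's order is absolute, and all its non-implications are witnessed in ZFC on $\w_1$.
\item For the \textbf{reader of \cite{KN26}}, the mechanism is the one in Summary Theorem~\ref{sum}(ii): Kat\v{e}tov reduction closed under Fubini powers. The order $\lb$ differs from the gamified Kat\v{e}tov order itself in that the number of rounds is bounded and each round asks many questions in parallel. Every graded sequence of upper sets is equivalent to some $\Nb(\ES)$.
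\end{itemize}

The order has a third description. A \emph{box} of $\US$ is a product $\prod_kA_k$ with $A_k\in\U_k$. Let $\nn(\US)$ be the least size of a set of boxes whose non-empty finite intersections cannot all be met by one countable set of points, or $\infty$ if there is no such set. These invariants are relatives of the anti-localisation cardinals, for which separation results go back to \cite{OK14}.

\begin{maintheorem}[Theorem~\ref{thm:card}]\label{mB}
If $\US\lb\VS$, then $\nn(\VS)\leq\nn(\US)$ in every forcing extension. Otherwise, some ccc forcing extension satisfies $\nn(\US)=\aleph_1<\nn(\VS)$.
\end{maintheorem}

With an exact criterion, structural questions about Keisler's order become finite counting problems. Section~\ref{sec:structure} obtains two strengthenings of Summary Theorem~\ref{sum}(i).

\begin{maintheorem}[Theorems~\ref{thm:dense} and~\ref{thm:Ksigma}]\label{mC}\hfill
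\begin{enumerate}[label=(\roman*)]
\item If $T_{\ES}$ is strictly below $T_{\FS}$, then the theories of graph sequences between them contain a copy of $\mathcal{P}(\w)/\Fin$. In particular, the order on this family is dense.
\item Every $K_\sigma$ equivalence relation is Borel reducible to Keisler equivalence. Hence Keisler equivalence is not Borel reducible to isomorphism of countable structures.
\end{enumerate}
\end{maintheorem}

Finally, the passage from the Kat\v{e}tov order to its gamified form is essential.

\begin{maintheorem}[Theorem~\ref{thm:fubini}]\label{mD}
Taking the Fubini square of each term of a graded sequence does not change its $\lb$-class. Theorem~\ref{mA} becomes false if Definition~\ref{def:lb} is restricted to $n=1$.
\end{maintheorem}

The ultrafilter in our proof is built by known methods. We use the separation of variables of \cite{MS13}, and we solve saturation problems along a ccc iteration, as in \cite{MS21} and \cite{Ul18}. Two steps are new. Section~\ref{sec:negative} reads a winning strategy off the iteration, where earlier arguments preserved a chain condition chosen in advance. Section~\ref{sec:positive} shows that every such strategy transfers saturation. Its proof adapts the classical fact that semicontinuous set-valued maps are continuous at generic points \cite{For51}.

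\section{Notation and Conventions}

\begin{convention}[Upper Sets]
An \emph{upper set} on a finite set $X$ is a non-empty family of non-empty subsets of $X$ that is closed under supersets. It is \emph{trivial} if all its members have a common point. It has the \emph{$r$-intersection property} if any $r$ members do. Let $\U$ and $\V$ be upper sets on $X$ and $Y$.
\begin{itemize}
\item $\U\lk\V$ means that some $h\colon Y\to X$ satisfies $h^{-1}[A]\in\V$ for all $A\in\U$.
\item $\U\otimes\V$ consists of the sets $A\subseteq X\times Y$ with $\{x\mid\{y\mid(x,y)\in A\}\in\V\}\in\U$.
\item $\U^{\cap f}$ is as in the introduction, with repetitions allowed. It has the $r$-intersection property if $\U$ has the $fr$-intersection property.
\item For $r\geq2$, $\OO_r$ consists of the subsets of $\{0,\dots,r-1\}$ that omit at most one point (cf.\ \cite{LvO13}).
\end{itemize}
\end{convention}

\begin{convention}[Boxes]\label{con:box}
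Let $\US$ be graded, with $\U_k$ an upper set on $X_k$. We call $k$ a \emph{level}, and an element of $\prod_kX_k$ a \emph{point}. The boxes form the compact space $K(\US)=\prod_k\U_k$. Let $K_m(\US)$ consist of the boxes with $A_k=X_k$ for $k<m$. Let $K_{m,m'}(\US)$ be the finite set of boxes with $A_k=X_k$ for all $k\notin[m,m')$. The sequence $\US^{\cap f}=(\U_k^{\cap f})_k$ is again graded.

Since $\US$ is graded, whether $r$ boxes have a common point depends only on their levels below a bound determined by $r$. So it is a \emph{clopen} condition on $r$-tuples.
\end{convention}

\begin{convention}[Ultrapowers]
Given a regular ultrafilter $D$ on $I$, we write $\ns E=E^I/D$ and use the terms \emph{internal}, \emph{hyperfinite}, \emph{transfer} and \emph{overspill} in their usual senses. A set is \emph{small} if its size is at most $|I|$. By regularity, ultrapowers are $\aleph_1$-saturated and every small subset of $\ns E$ lies in a hyperfinite set. Hats mark internal objects.
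\end{convention}

\begin{convention}[Standard Parts]\label{con:st}
If $E$ is compact metrisable, each $\hat e\in\ns E$ has a unique standard part $e\in E$, and we write $\hat e\approx e$. In a countable product of finite sets, this means that $\hat e$ and $\ns e$ agree at all standard levels, and hence below some nonstandard level.

For such a product $E$, let $\HH(E)$ be the compact space of its closed subsets with the Vietoris topology. By $\aleph_1$-saturation, the standard part of $\hat Z\in\ns\HH(E)$ is the set of standard parts of the members of $\hat Z$.
\end{convention}

\section{Games and Theories}

We first restate $\lb$ as a game. We then define the theories and identify what an ultrafilter must do to saturate them.

\subsection{The bounded game}

\begin{definition}
Let $\US,\WS$ be graded, and let $S\subseteq K(\US)$.
\begin{enumerate}[label=(\roman*)]
\item $S$ is \emph{$0$-solvable} if its members have a common point.
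\item $S$ is \emph{$(n+1)$-solvable by $\WS$} if there is a \emph{query} $b\colon S\to K(\WS)$ such that, for every point $t$ of $\WS$, the set of \emph{survivors} $\{A\in S\mid t\in b(A)\}$ is $n$-solvable by $\WS$.
\end{enumerate}
\end{definition}

In the language of \cite{Kih23}, Merlin picks a secret $A\in S$. Nimue sees it and plays $b(A)$, and Merlin replies with some $t\in b(A)$. After $n$ rounds Arthur, who sees only the replies, must name a point of $A$. This is the $n$-query game of \cite[\S3.3]{KN26}, with one question at every level in each round.

\begin{lemma}\label{lem:solv}
Solvability by $\WS$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $S$ is $n$-solvable, then it is $(n+1)$-solvable, and its subsets are $n$-solvable. More generally, $S'$ is $n$-solvable if there is $\pi\colon S'\to S$ such that $F\subseteq S'$ has a common point whenever $\pi[F]$ does.
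\item $S$ is $n$-solvable iff all its finite subsets are.
\item For each $r$, the $n$-solvability of $\{A^1,\dots,A^r\}$ depends only on the levels of these boxes below a bound determined by $r$.
\item If $S$ is finite, deleting levels of $\WS$ with the $|S|$-intersection property does not affect whether $S$ is $n$-solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A round can be wasted by playing the full box. For the rest, compose the query with $\pi$ and use induction on $n$.

(ii) For $n=0$ this is compactness. Suppose all finite subsets of $S$ are $(n+1)$-solvable. For finite $F\subseteq S$, consider the queries $b\in K(\WS)^S$ such that every $F'\subseteq F$ whose image has a common point is $n$-solvable. They form a non-empty closed set, which decreases as $F$ grows. Take $b$ in all these sets and apply the induction hypothesis to its sets of survivors.

(iii) This follows from (i) and Convention~\ref{con:box}.

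(iv) Given a reply on the remaining levels, the queries of its survivors also have a common point at each deleted level. So these are the survivors of a full reply, and we can use induction. Conversely, a query can be padded with full sets.
\end{proof}

\begin{proposition}\label{prop:game}
For given $m,f,n$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $m,f,n$ witness $\US\lb\VS$.
\item $K_{m,m'}(\US)$ is $n$-solvable by $\VS^{\cap f}$ for every $m'>m$.
\item $K_m(\US)$ is $n$-solvable by $\VS^{\cap f}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Items (ii) and (iii) are equivalent by Lemma~\ref{lem:solv}(i)--(iii). By Lemma~\ref{lem:solv}(iv), solving $K_{m,m'}(\US)$ requires only the levels below some $L$. Put $\W=(\V^{\cap f})_{[0,L)}$. By induction on $n\geq1$, a set $S$ is $n$-solvable using these levels iff there is a map $h$ from $n$-tuples of replies to points with $h^{-1}[A]\in\W^{\otimes n}$ for all $A\in S$. Indeed, $h^{-1}[A]\in\W\otimes\W^{\otimes n}$ says that there is a box $b(A)$ such that $h(t,-)^{-1}[A]\in\W^{\otimes n}$ for every $t\in b(A)$. This gives the equivalence with (i).
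\end{proof}

\subsection{Theories built over graph sequences}

A \emph{graph sequence} $\ES$ consists of finite bipartite graphs $E_k\subseteq X_k\times Y_k$, with non-empty sides and no isolated vertices, that satisfy the following condition. For each $r$ and all sufficiently large $k$, any $r$ vertices on the same side of $E_k$ have a common neighbour.

The graded sequence $\Nb(\ES)$ has at level $2k$ the upper set on $X_k$ generated by the neighbourhoods of the vertices in $Y_k$. At level $2k+1$ it has the corresponding upper set on $Y_k$. Elements $x\in\prod_kX_k$ and $y\in\prod_kY_k$ are called \emph{leaves}. They are \emph{adjacent} if $(x_k,y_k)\in E_k$ for all $k$.

\begin{definition}\label{def:theory}
The language of $T_{\ES}$ has a binary relation $R$ and unary predicates $P$, $Q$, $P_{k,x}$ $(x\in X_k)$ and $Q_{k,y}$ $(y\in Y_k)$. The universal axioms say:
\begin{enumerate}[label=(\alph*)]
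\item $P$ and $Q$ partition the universe. For each $k$, the $P_{k,x}$ partition $P$ and the $Q_{k,y}$ partition $Q$. Thus every element has a leaf.
\item $R\subseteq P\times Q$, and $R$-related elements have adjacent leaves.
\end{enumerate}
There are also extension axioms, for all $r,m$ such that any $r$ vertices on one side have a common neighbour at every level $k\geq m$:
\begin{enumerate}[label=(\alph*),resume]
\item Let $\sigma\in\prod_{k<m}X_k$ be adjacent below $m$ to the leaves of $v_1,\dots,v_r\in Q$, and let $w_1,\dots,w_s\in Q$ differ from the $v_i$. Then infinitely many $u\in P$ with leaf extending $\sigma$ are $R$-related to every $v_i$ and to no $w_j$. The same holds with the sides exchanged.
\end{enumerate}
\end{definition}

Up to the choice of predicates, these theories include those of \cite[\S2]{MS21} that are built over a sequence of graphs, which is the main case there. Our hypothesis on the graphs is slightly weaker, so we check the basic facts.

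\begin{proposition}\label{prop:theory}
$T_{\ES}$ is complete, eliminates quantifiers, and is simple with trivial forking. Every $\aleph_1$-saturated model $M$ satisfies the following, and its mirror image:
\begin{itemize}
\item[$(\star)$] Let $C\subseteq M$ be finite, and let $x$ be adjacent to the leaves of all members of $C_0\subseteq C\cap Q$. Then some $u\in P\setminus C$ has leaf $x$ and is $R$-related to exactly the members $C_0$ of $C$.
\end{itemize}
\end{proposition}

\begin{proof}
In (c), the string $\sigma$ extends to a leaf adjacent to the leaves of all the $v_i$. So a model can be built by adding one element at a time. Property $(\star)$ follows from (c) and saturation. It gives a back-and-forth system between $\aleph_1$-saturated models, and hence completeness and quantifier elimination.

Let $(b_i)$ be indiscernible over $C$, and let $p(z,b_0)$ be a complete type over $Cb_0$ in which no variable equals an element of $b_0\setminus C$. Two terms of the sequence share only coordinates on which it is constant. So the types $p(z,b_i)$ make compatible demands on $R$. Axioms (a) and (b) involve at most two elements at a time, so $\bigcup_ip(z,b_i)$ is consistent. Thus a type can divide only through an equality, and $T_{\ES}$ is simple.
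\end{proof}

\subsection{What saturation requires}

\begin{definition}
We consider two properties of a regular ultrafilter.
\begin{itemize}
\item $\Sep$: any two disjoint small subsets of an ultrapower $\ns E$ are separated by an internal set.
\item $\Sat(\US)$: for every nonstandard $\hat m$ and every small set $\mathcal{A}\subseteq\ns K(\US)$, some internal point $\hat x$ has $\hat x_k\in\hat A_k$ for all $\hat A\in\mathcal{A}$ and all $k\geq\hat m$.
\end{itemize}
\end{definition}

Since small sets lie in hyperfinite sets, it suffices to check $\Sep$ for $E=\w$. It is the familiar condition for saturating the theory of the random graph. The next facts are immediate from the definition.

\begin{observation}\label{obs:sat}
$\Sat(\US)$ is unaffected by adding or deleting finitely many levels, and by replacing $\US$ with $\US^{\cap f}$. It passes to subsequences. It holds for an interleaving of two sequences iff it holds for both. It always holds if all levels are trivial.
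\end{observation}

\begin{lemma}[Splicing]\label{lem:splice}
Assume $\Sep$.
\begin{enumerate}[label=(\roman*)]
\item Every small set of nonstandard integers has a nonstandard lower bound.
\item Assume also $\Sat(\US)$. If a standard point $x$ lies in the standard part of each member of a small set $\mathcal{A}\subseteq\ns K(\US)$, then some $\hat x\approx x$ lies in every member of $\mathcal{A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take an internal set that contains $\w$ and misses the given integers. By overspill it contains an initial segment of nonstandard length.

(ii) By overspill and (i), there is a nonstandard $\hat m$ below which $\ns x$ lies in every member of $\mathcal{A}$. Use $\ns x$ below $\hat m$, and the point given by $\Sat(\US)$ from $\hat m$ on.
\end{proof}

\begin{proposition}\label{prop:criterion}
A regular ultrafilter saturates $T_{\ES}$ iff it satisfies $\Sep$ and $\Sat(\Nb(\ES))$.
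\end{proposition}

\begin{proof}
Fix an $\aleph_1$-saturated $M\models T_{\ES}$ and a leaf $y\in\prod_kY_k$.

\step{$\Longrightarrow$:} Choose distinct elements $v_n\in Q$, for $n\in\w$, with leaf $y$. For disjoint small $C_0,C_1\subseteq\ns\w$, the type
\[
\{R(u,v_n)\mid n\in C_0\}\cup\{\neg R(u,v_n)\mid n\in C_1\}
\]
is finitely satisfiable. A realisation defines an internal set separating $C_0$ from $C_1$. This proves $\Sep$.

By symmetry, it remains to prove $\Sat$ for the even levels of $\Nb(\ES)$, which we reindex by $k$. Let $\hat m$ and $\mathcal{A}$ be given. For $\hat A\in\mathcal{A}$, choose an internal leaf that agrees with $\ns y$ below $\hat m$, and whose $k$th vertex has its neighbourhood inside $\hat A_k$ for $k\geq\hat m$. Choose $v_{\hat A}\in\ns Q$ with this leaf. Any finitely many of these leaves have a common adjacent leaf, so $\{R(u,v_{\hat A})\mid\hat A\in\mathcal{A}\}$ is finitely satisfiable. The internal leaf of a realisation is the required point.

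\step{$\Longleftarrow$:} Let $p(u)$ be a complete non-algebraic type over a small $C\subseteq\ns M$. By symmetry, assume it contains $P(u)$. It prescribes a standard leaf $x$ and a set $C_0\subseteq C\cap\ns Q$ of neighbours. By Lemma~\ref{lem:splice}(ii), some $\hat x\approx x$ is adjacent to the internal leaves of all members of $C_0$.

Take a hyperfinite $\hat C\supseteq C$. By $\Sep$, there is an internal $\hat C_0\subseteq\hat C\cap\ns Q$ with $\hat C_0\cap C=C_0$. Discard from $\hat C_0$ the elements whose leaves are not adjacent to $\hat x$. The transfer of $(\star)$, applied to $\hat C$, $\hat C_0$ and $\hat x$, gives a realisation of $p$.
\end{proof}

\begin{remark}\label{rem:all}
Given a graded $\US$, let $E_k$ be the membership relation between $X_k$ and $\U_k$. Then $\Nb(\ES)$ has $\U_k$ at level $2k$, and its odd levels are trivial. So $T_{\ES}$ is saturated exactly by the ultrafilters with $\Sep$ and $\Sat(\US)$. We denote this theory by $T_{\US}$.
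\end{remark}

\section{From Games to Saturation}\label{sec:positive}

This section proves the following.

\begin{theorem}\label{thm:positive}
If $\US\lb\VS$, then $\Sep$ and $\Sat(\VS)$ together imply $\Sat(\US)$.
\end{theorem}

\begin{discussion}
The natural plan is to play the game for all members of a small set of secrets at once, using $\Sat(\VS)$ to answer each round. The obstacle is that the queries of two secrets may already be disjoint at a standard level.

We are free to change the secrets below $\hat m$. We want to do this so that, in every round, all their queries have the same standard part. This would follow from continuity of the strategy, but later queries may depend wildly on earlier replies. We therefore work with compact families of positions, and choose strategies that are continuous at generic points of the family.
\end{discussion}

Fix $f$ and an ultrafilter with $\Sep$ and $\Sat(\VS)$. Put $K=K(\US)$ and $W=K(\VS^{\cap f})$. In this section, solvability is by $\VS^{\cap f}$.

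\begin{definition}
An \emph{$n$-family} is a compact metrisable space $\Theta$ with a continuous map $\theta\mapsto S_\theta\in\HH(K)$ whose values are $n$-solvable. Put
\[
\Theta^\bullet=\{(\theta,A)\mid\theta\in\Theta,\ A\in S_\theta\}.
\]
This space is compact, and its projection to $\Theta$ is open because $\theta\mapsto S_\theta$ is continuous.

A point $(\theta,A)\in\Theta^\bullet$ is \emph{good} if the following holds for every $\hat\theta\approx\theta$: any small subset of $S_{\hat\theta}$ whose members all have standard part $A$ has a common internal point.
\end{definition}

\begin{proposition}\label{prop:good}
For every $n$-family $\Theta$, every non-meagre $G_\delta$ subset of $\Theta^\bullet$ contains a good point.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$, every point is good by transfer. Assume the result for $n$. Let $\Theta$ be an $(n+1)$-family, and let $\Xi\subseteq\Theta^\bullet$ be a non-meagre $G_\delta$ set.

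\step{Step 1: A minimal choice of strategies.} Call a closed set $Z\subseteq K\times W$ a \emph{strategy} if $\{A^1,\dots,A^r\}$ is $n$-solvable whenever $(A^1,B^1),\dots,(A^r,B^r)\in Z$ and the $B^j$ have a common point. It is a \emph{strategy for $\theta$} if also $\dom Z=S_\theta$.

By Lemma~\ref{lem:solv}(iii) and Convention~\ref{con:box}, the requirement on $r$-tuples is clopen. So the pairs $(\theta,Z)$ with $Z$ a strategy for $\theta$ form a compact set. Every $\theta$ has a strategy, namely the closure of the graph of a query witnessing that $S_\theta$ is $(n+1)$-solvable.

Call a closed set $\ZZ\subseteq\Theta\times K\times W$ \emph{sufficient} if each section $\ZZ_\theta$ contains a strategy for $\theta$. By compactness, the intersection of a chain of sufficient sets is sufficient. Fix a minimal sufficient set $\ZZ$.

For clopen $C\subseteq K\times W$, let $F_C$ be the closed set of those $\theta$ for which $\ZZ_\theta$ contains a strategy for $\theta$ disjoint from $C$. Removing $\operatorname{int}(F_C)\times C$ from $\ZZ$ leaves a sufficient set. By minimality, $\ZZ$ is disjoint from $\operatorname{int}(F_C)\times C$.

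Let $G$ be the dense $G_\delta$ set of those $\theta$ that lie on the boundary of no $F_C$. Suppose $\theta\in G$ and $Z\subseteq\ZZ_\theta$ is a strategy for $\theta$. Any clopen $C$ disjoint from $Z$ has $\theta\in\operatorname{int}(F_C)$, and so is disjoint from $\ZZ_\theta$. Hence:
\begin{equation}\label{eq:unique}
\text{for $\theta\in G$, the only strategy for $\theta$ contained in $\ZZ_\theta$ is $\ZZ_\theta$ itself.}
\end{equation}

\step{Step 2: Generic secrets have a unique query.} For clopen $C\subseteq K\times W$, let
\[
O(C)=\{(\theta,A)\in\Theta^\bullet\mid(A,B)\in C\text{ whenever }(A,B)\in\ZZ_\theta\}.
\]
This set is open, since $\ZZ$ is compact. If $\theta\in G$ and $C$ meets $\ZZ_\theta$, then $\ZZ_\theta\setminus C$ is a strategy, and by \eqref{eq:unique} its domain omits some $A\in S_\theta$. Thus:
\begin{equation}\label{eq:irr}
\text{if $\theta\in G$ and $C$ meets $\ZZ_\theta$, then $(\theta,A)\in O(C)$ for some $A$.}
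\end{equation}

An \emph{$\ell$-cylinder} is a subset of $K\times W$ obtained by fixing both coordinates below level $\ell$. Let $O_\ell$ be the union of the sets $O(C)$ over all $\ell$-cylinders $C$. The points $(\theta,A)$ with $\theta\in G$ form a dense $G_\delta$ subset of $\Theta^\bullet$, because the projection is open. Applying \eqref{eq:irr} to small cylinders around a pair $(A,B)\in\ZZ_\theta$ shows that each such point is in the closure of $O_\ell$. Therefore
\[
G^\bullet=\{(\theta,A)\in\Theta^\bullet\mid\theta\in G\}\cap\bigcap_\ell O_\ell
\]
is a dense $G_\delta$ set. For $(\theta,A)\in G^\bullet$, there is exactly one $B$ with $(A,B)\in\ZZ_\theta$.

\step{Step 3: The family of next positions.} Let $\Sigma$ be the closure of $\{(\theta,\ZZ_\theta)\mid\theta\in G\}$ in $\Theta\times\HH(K\times W)$. If $(\theta,Z)\in\Sigma$, then $Z$ is a strategy for $\theta$ contained in $\ZZ_\theta$. The projection $\Sigma\to\Theta$ is onto, and by \eqref{eq:unique} its fibres over $G$ are singletons.

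Let $\Psi$ be the space of triples $(\theta,Z,\Gamma)$ such that $(\theta,Z)\in\Sigma$, the set $\Gamma\subseteq Z$ is closed, and the second coordinates of $\Gamma$ have a common point. This space is compact. By Lemma~\ref{lem:solv}(ii), the map $(\theta,Z,\Gamma)\mapsto\dom\Gamma$ makes it an $n$-family. Define
\[
\pi\colon\Psi^\bullet\to\Theta^\bullet,\qquad(\theta,Z,\Gamma,A)\mapsto(\theta,A).
\]
The map $\pi$ is continuous. It is onto, since $\Gamma$ may be a singleton.

We claim that the image of every non-empty open $O\subseteq\Psi^\bullet$ has non-empty interior. Approximating $\Gamma$ by finite subsets, pick $(\theta,Z,\{z_0,\dots,z_r\},A)\in O$, where $z_0$ has first coordinate $A$. Take $\ell$ large, let $C_j$ be the $\ell$-cylinder of $z_j$, and choose an open neighbourhood $N$ of $(\theta,Z)$ in $\Sigma$ so that:
\begin{enumerate}[label=(\alph*)]
\item all levels of $\VS^{\cap f}$ from $\ell$ on have the $(r+1)$-intersection property;
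\item $Z'$ meets every $C_j$ whenever $(\theta',Z')\in N$;
\item $O$ contains every point $(\theta',Z',\{z'_0,\dots,z'_r\},A')$ of $\Psi^\bullet$ such that $(\theta',Z')\in N$, each $z'_j$ is in $C_j$, and $z'_0$ has first coordinate $A'$.
\end{enumerate}
Let $N_0\subseteq\Theta$ be the open set of points whose whole fibre in $\Sigma$ lies in $N$. By the definition of $\Sigma$, the set $N$ contains $(\theta_0,\ZZ_{\theta_0})$ for some $\theta_0\in G$, and then $\theta_0\in N_0$. By (b) and \eqref{eq:irr}, the open set $O(C_0)\cap(N_0\times K)$ is non-empty.

Let $(\theta',A')$ be any point of this open set, and choose $Z'$ with $(\theta',Z')\in\Sigma$. Choose $z'_0\in Z'$ with first coordinate $A'$. It lies in $C_0$. By (b), choose $z'_j\in Z'\cap C_j$ for $j\geq1$. The second coordinates of the $z'_j$ have a common point: below $\ell$ because those of the $z_j$ do, and from $\ell$ on by (a). So $(\theta',A')\in\pi[O]$ by (c). This proves the claim.

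It follows that $\pi$-preimages of meagre sets are meagre. Now $\Xi\cap G^\bullet$ is comeagre in some non-empty open set, whose preimage is non-empty and open. Hence $\pi^{-1}[\Xi\cap G^\bullet]$ is a non-meagre $G_\delta$ set. By the induction hypothesis, it contains a point $(\theta,Z,\Gamma,A)$ that is good for $\Psi$.

\step{Step 4: Finish.} We show that $(\theta,A)\in\Xi$ is good for $\Theta$. Let $\hat\theta\approx\theta$, and let $\mathcal{A}\subseteq S_{\hat\theta}$ be a small set of boxes with standard part $A$. Choose $\hat Z$ with $(\hat\theta,\hat Z)\in\ns\Sigma$. The standard part of this pair lies in $\Sigma$ over $\theta\in G$, so $\hat Z\approx Z$.

We form a small set $\Lambda\subseteq\hat Z$ of pairs whose standard parts lie in $\Gamma$.
\begin{itemize}
\item For each $\hat A\in\mathcal{A}$, include a pair $(\hat A,\hat B)\in\hat Z$. Its standard part is the unique pair of $Z$ with first coordinate $A$. That pair belongs to $\Gamma$, since $A\in\dom\Gamma$.
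\item For each $z$ in a countable dense subset of $\Gamma$, include a pair $\hat z\in\hat Z$ with $\hat z\approx z$.
\end{itemize}
The second coordinates of $\Gamma$ have a common point. By Observation~\ref{obs:sat} and Lemma~\ref{lem:splice}(ii), the second coordinates of $\Lambda$ have a common internal point $\hat t$. By Lemma~\ref{lem:splice}(i), there is a nonstandard $\hat\ell$ such that each member of $\Lambda$ agrees below $\hat\ell$ with a member of $\ns\Gamma$. Put
\[
\hat\Gamma=\{(\hat A,\hat B)\in\hat Z\mid\hat t\in\hat B\text{, and $(\hat A,\hat B)$ agrees below $\hat\ell$ with a member of $\ns\Gamma$}\}.
\]
Then $(\hat\theta,\hat Z,\hat\Gamma)\in\ns\Psi$ and $\Lambda\subseteq\hat\Gamma$. The standard part of $\hat\Gamma$ is contained in $\Gamma$ and contains a dense subset of it, so $\hat\Gamma\approx\Gamma$. Since $\mathcal{A}\subseteq\dom\hat\Gamma$ and $(\theta,Z,\Gamma,A)$ is good, $\mathcal{A}$ has a common point.
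\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By Proposition~\ref{prop:game}, some $K_m(\US)$ is $n$-solvable by some $\VS^{\cap f}$. Regard it as an $n$-family over a one-point space. By Proposition~\ref{prop:good}, it contains a good box $A$.

Let $\hat m$ be nonstandard and $\mathcal{A}\subseteq\ns K(\US)$ small. Replace the levels below $\hat m$ of each member of $\mathcal{A}$ by those of $\ns A$. The new boxes lie in $\ns K_m(\US)$ and have standard part $A$, so they have a common point. From level $\hat m$ on, this point lies in the original boxes.
\end{proof}

\section{From Saturation to Games}\label{sec:negative}

Fix graded sequences $\US$ and $\VS$. We add $\aleph_1$ generic boxes of $\US$, and then force solutions to all instances of $\Sep$ and $\Sat(\VS)$. If the generic boxes acquire a solution as well, the iteration itself provides a winning strategy.

\subsection{The iteration}

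A \emph{pattern} is a non-empty family $\Delta$ of finite subsets of $\w_1$ that is closed under subsets. We order it by reverse inclusion. Two kinds will be used.
\begin{enumerate}[label=(\Roman*)]
\item Given boxes $(B_\alpha)_{\alpha<\w_1}$ of $\VS$, put $s\in\Delta$ iff $\{B_\alpha\mid\alpha\in s\}$ has a common point.
\item Given an equivalence relation $\sim$ on $\w_1$ and a function $\varepsilon\colon\w_1\to2$, put $s\in\Delta$ iff $\varepsilon(\alpha)=\varepsilon(\beta)$ for all $\alpha\sim\beta$ in $s$.
\end{enumerate}
Both kinds are ccc. For (I), choose $L$ beyond which $\VS$ has the $2r$-intersection property. Two members of $\Delta$ of size at most $r$ are compatible if all their boxes share a point below level $L$, so $\Delta$ is $\sigma$-linked. For (II), recall that $2^{\w_1}$ is separable. Hence there are functions $d_e$ $(e\in\w)$ on the $\sim$-classes such that $\Delta$ is the union of the \emph{pieces}
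\[
\{s\mid\varepsilon(\alpha)=d_e([\alpha])\text{ for all }\alpha\in s\}.
\]
Each piece is closed under finite unions.

A \emph{problem} over a complete Boolean algebra is a name for the data in (I) or (II), with $\varepsilon$ in the ground model. It is specified by $\aleph_1$ Boolean values, namely $\bv{\dot B_{\alpha,k}=B}$ or $\bv{\alpha\sim\beta}$. It determines a name $\dot\Delta$ for a pattern.

\begin{construction}\label{con:P}
Let $\kappa=2^{\aleph_1}$. We define a finite support iteration $(\PP_\xi)_{\xi\leq\kappa}$, with completions $\BB_\xi$. Write $\PP=\PP_\kappa$ and $\BB=\BB_\kappa$.
\begin{itemize}
\item Stage $0$ forces with finite partial functions on $\w_1\times\w$ that send $(\alpha,k)$ into $\U_k$. It adds generic boxes $\dot A_\alpha\in K(\US)$ for $\alpha<\w_1$.
\item Stage $\xi\geq1$ forces with the pattern $\dot\Delta_\xi$ of a problem over $\BB_\xi$. For kind (II), we also fix names for its pieces.
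\end{itemize}
We may take a condition $p$ to have actual finite sets $p(\xi)\subseteq\w_1$ as its values for $\xi\geq1$, with $p\rs\xi\Vdash p(\xi)\in\dot\Delta_\xi$. Its \emph{support} is the finite set of $\xi\geq1$ with $p(\xi)\neq\emptyset$.

The iteration is ccc and $|\BB|\leq\kappa$. There are at most $\kappa$ problems over each $\BB_\xi$. Since $\operatorname{cf}(\kappa)>\aleph_1$, every problem over $\BB$ is a problem over some $\BB_\xi$ with $\xi<\kappa$. By the usual bookkeeping, we arrange that every problem over $\BB$ is used at cofinally many stages.
\end{construction}

\begin{lemma}[Extraction]\label{lem:extract}
Let $\dot x$ be a $\PP$-name for a point of $\US$. Suppose that, for uncountably many $\alpha$, some condition forces $\dot x\in\dot A_\alpha$. Then $\US\lb\VS$.
\end{lemma}

\begin{proof}
\step{Step 1: Thinning.} Call $p$ \emph{determined} if, for each stage $\xi$ of kind (II) in its support, $p\rs\xi$ forces $p(\xi)$ into a specified piece. Determined conditions are dense, by induction on the largest element of the support.

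For uncountably many $\alpha$, choose a determined $p_\alpha$ forcing $\dot x\in\dot A_\alpha$. Let $u_\alpha$ consist of $\alpha$ and the first coordinates of the domain of $p_\alpha(0)$. Passing to an uncountable subset, we may assume the following for some $n,f,m$.
\begin{enumerate}[label=(\alph*)]
\item The supports of the $p_\alpha$ form a $\Delta$-system with root $\xi_1<\dots<\xi_n$.
\item Each $p_\alpha(\xi_i)$ has size at most $f$. If stage $\xi_i$ is of kind (II), these sets are all forced into the same piece.
\item The $u_\alpha$ form a $\Delta$-system whose root contains none of the remaining indices $\alpha$. The functions $p_\alpha(0)$ agree on the root, and mention only levels below $m$.
\end{enumerate}

\step{Step 2: One condition for each secret.} Fix $m'>m$. Assign distinct indices $\alpha(A)$ to the boxes $A\in K_{m,m'}(\US)$. Let $q_A$ extend $p_{\alpha(A)}$ at stage $0$ by setting $\dot A_{\alpha(A),k}=A_k$ for $m\leq k<m'$. Then $q_A\Vdash\dot x\in A$. By (c), the functions $q_A(0)$ have a common extension.

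Put $\xi_0=0$ and $\xi_{n+1}=\kappa$. Call $S\subseteq K_{m,m'}(\US)$ \emph{$i$-compatible} if the conditions $q_A\rs\xi_{i+1}$, for $A\in S$, have a common extension in $\PP_{\xi_{i+1}}$. For this it suffices that the conditions $q_A\rs(\xi_i+1)$ have a common extension. Indeed, their supports are disjoint between $\xi_i$ and $\xi_{i+1}$, so the remaining coordinates can be appended. In particular, $K_{m,m'}(\US)$ is $0$-compatible.

\step{Step 3: One round for each root coordinate.} We show, by downward induction on $i$, that every $i$-compatible set is $(n-i)$-solvable by $\VS^{\cap f}$. If $S$ is $n$-compatible, some condition forces $\dot x\in A$ for all $A\in S$. So $S$ has a common point.

Now let $S$ be $(i-1)$-compatible, as witnessed by $q\in\PP_{\xi_i}$.
\begin{itemize}
\item Suppose stage $\xi_i$ is of kind (II). By (b), $q$ forces $\bigcup_{A\in S}q_A(\xi_i)\in\dot\Delta_{\xi_i}$. So $S$ is $i$-compatible, and we waste a round.
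\item Suppose stage $\xi_i$ is of kind (I), with boxes $\dot B_\beta$. Choose $L$ beyond which $\VS$ has the $f|S|$-intersection property. Extend $q$ to $q'\in\PP_{\xi_i}$ deciding, below level $L$, the intersection of the boxes $\dot B_\beta$ with $\beta\in q_A(\xi_i)$, for each $A\in S$. Let $b(A)$ be the decided value, padded with full sets. It is a box of $\VS^{\cap f}$.

Let $S'$ be the set of survivors of a reply $t$. Then $q'$ forces that the boxes indexed by $\bigcup_{A\in S'}q_A(\xi_i)$ have a common point: below $L$ take $t$, and beyond $L$ use the choice of $L$. So $S'$ is $i$-compatible, and hence $(n-i)$-solvable.
\end{itemize}
In both cases $S$ is $(n-i+1)$-solvable.

Thus $K_{m,m'}(\US)$ is $n$-solvable by $\VS^{\cap f}$. The numbers $m,f,n$ do not depend on $m'$, so Proposition~\ref{prop:game} applies.
\end{proof}

\subsection{The ultrafilter}

A filter $D_0$ on $\w_1$ is \emph{good} if the following holds. Whenever sets $H_s\in D_0$, indexed by the finite $s\subseteq\w_1$, decrease as $s$ grows, there are $H'_\alpha\in D_0$ with $\bigcap_{\alpha\in s}H'_\alpha\subseteq H_s$ for all non-empty $s$. We use the Existence Theorem of Malliaris and Shelah \cite{MS13}. See \cite[\S3]{Ul17} for its formulation with good filters.

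\begin{fact}\label{fact:exist}
Let $\BB$ be a complete ccc Boolean algebra of size at most $2^{\aleph_1}$, and let $I=\w_1$. There is a surjective Boolean homomorphism $j\colon\mathcal{P}(I)\to\BB$ such that $D_0=j^{-1}(1)$ is a regular good filter.
\end{fact}

\begin{proposition}\label{prop:ultra}
There is a regular ultrafilter $D$ on $\w_1$ that satisfies $\Sep$ and $\Sat(\VS)$, and that satisfies $\Sat(\US)$ only if $\US\lb\VS$.
\end{proposition}

\begin{proof}
\step{Step 1: An ultrafilter on $\BB$.} We build increasing ultrafilters $U_\xi$ on $\BB_\xi$. Let $U_1$ contain all the values $\bv{\dot A_{\alpha,k}=X_k}$. At limit stages, take any ultrafilter extending the union.

At stage $\xi$, let $c_\alpha\in\BB_{\xi+1}$ be the value of the statement that $\alpha$ belongs to a member of the generic filter on $\dot\Delta_\xi$. Then
\[
\bigwedge_{\alpha\in s}c_\alpha\leq\bv{s\in\dot\Delta_\xi}.
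\]
Moreover, every non-zero element of $\BB_\xi$ below $\bv{s\in\dot\Delta_\xi}$ is compatible with $\bigwedge_{\alpha\in s}c_\alpha$. So if $\bv{s\in\dot\Delta_\xi}\in U_\xi$ for all finite $s$, we can and do choose $U_{\xi+1}$ to contain every $c_\alpha$. Otherwise, take any extension of $U_\xi$.

Put $U=U_\kappa$. Take $j$ and $D_0$ from Fact~\ref{fact:exist}, and let $D=j^{-1}[U]$. It is regular because it extends $D_0$.

\step{Step 2: Returning to the index set.} Suppose a problem has $\bv{s\in\dot\Delta}=j(L_s)$, with $L_s\in D$, for every finite $s$. We claim that there is a point-finite family of sets $C_\alpha\in D$ such that
\begin{equation}\label{eq:mult}
\bigcap_{\alpha\in s}C_\alpha\subseteq L_s\qquad\text{for all non-empty finite }s.
\end{equation}
The problem is used at some stage, which gives $c_\alpha\in U$ with $\bigwedge_{\alpha\in s}c_\alpha\leq j(L_s)$. Choose $C'_\alpha$ with $j(C'_\alpha)=c_\alpha$. The sets
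\[
H_s=\bigcap_{\emptyset\neq s'\subseteq s}\Big(L_{s'}\cup\big(I\setminus\textstyle\bigcap_{\alpha\in s'}C'_\alpha\big)\Big)
\]
belong to $D_0$. Take $H'_\alpha$ by goodness. By regularity of $D_0$, we may shrink them to form a point-finite family. Then $C_\alpha=C'_\alpha\cap H'_\alpha$ is as claimed.

\step{Step 3: $\Sat(\VS)$.} Let a nonstandard $\hat m$ and internal boxes $\hat B_\alpha$ $(\alpha<\w_1)$ be given. Replace their levels below $\hat m$ by full sets, so that any finitely many have a common point. Represent them by functions $B_\alpha\colon I\to K(\VS)$. Define a problem of kind (I) by
\[
\bv{\dot B_{\alpha,k}=B}=j(\{i\mid B_\alpha(i)_k=B\}).
\]
Let $L_s\in D$ be the set of $i$ for which the boxes $B_\alpha(i)$, $\alpha\in s$, have a common point. This condition depends on finitely many levels, so $j(L_s)=\bv{s\in\dot\Delta}$. By \eqref{eq:mult}, we can choose a point $t(i)$ lying in $B_\alpha(i)$ whenever $i\in C_\alpha$. The function $t$ represents a common point.

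\step{Step 4: $\Sep$.} Enumerate the union of two disjoint small subsets of $\ns\w$, with repetitions if necessary, using functions $a_\alpha\colon I\to\w$. Let $\varepsilon(\alpha)\in2$ record the set to which the $\alpha$th element belongs. Define a problem of kind (II) by
\[
\bv{\alpha\sim\beta}=j(\{i\mid a_\alpha(i)=a_\beta(i)\}).
\]
Let $L_s\in D$ be the set of $i$ such that $a_\alpha(i)\neq a_\beta(i)$ for all $\alpha,\beta\in s$ with $\varepsilon(\alpha)\neq\varepsilon(\beta)$. By \eqref{eq:mult}, the function
\[
i\longmapsto\{a_\alpha(i)\mid i\in C_\alpha,\ \varepsilon(\alpha)=1\}
\]
represents a separating set.

\step{Step 5: Finish.} Finite partitions of unity lift along $j$. So there are functions $A_\alpha\colon I\to K(\US)$ with $j(\{i\mid A_\alpha(i)_k=A\})=\bv{\dot A_{\alpha,k}=A}$ for all $k$ and $A$. By the choice of $U_1$, the internal boxes they represent are full at every standard level.

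Suppose $D$ satisfies $\Sat(\US)$. By Lemma~\ref{lem:splice}(ii), these boxes have a common point, represented by a function $x$. Define a name $\dot x$ by $\bv{\dot x_k=a}=j(\{i\mid x(i)_k=a\})$. For each $\alpha$, the element $j(\{i\mid x(i)\in A_\alpha(i)\})$ belongs to $U$, so it is non-zero. It lies below $\bv{\dot x_k\in\dot A_{\alpha,k}}$ for every $k$. Hence some condition forces $\dot x\in\dot A_\alpha$, and Lemma~\ref{lem:extract} gives $\US\lb\VS$.
\end{proof}

\begin{theorem}\label{thm:main}
For graded sequences $\US,\VS$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Every regular ultrafilter with $\Sep$ and $\Sat(\VS)$ has $\Sat(\US)$.
\item The same holds for regular ultrafilters on $\w_1$.
\item $\US\lb\VS$.
\end{enumerate}
Consequently $\lb$ is a preorder, Theorem~\ref{mA} holds, and $T_{\US}\tl T_{\VS}$ iff $\US\lb\VS$.
\end{theorem}

\begin{proof}
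Clearly (i) implies (ii). Proposition~\ref{prop:ultra} shows that (ii) implies (iii), and Theorem~\ref{thm:positive} that (iii) implies (i). The consequences follow from Proposition~\ref{prop:criterion} and Remark~\ref{rem:all}.
\end{proof}

\subsection{Cardinal invariants}

The same iteration proves Theorem~\ref{mB}. Say that a set of boxes is \emph{countably pierced} if some countable set of points meets each of them. Note that $\nn(\US)$ is always uncountable.

\begin{theorem}\label{thm:card}
If $\US\lb\VS$, then $\nn(\VS)\leq\nn(\US)$ in every forcing extension. Otherwise, $\PP$ forces $\nn(\US)=\aleph_1<\nn(\VS)$.
\end{theorem}

\begin{proof}
Suppose $\US\lb\VS$. This is arithmetical, so it suffices to prove the inequality in ZFC. A set $S$ of size less than $\nn(\VS)$ that is $n$-solvable by $\VS^{\cap f}$ is countably pierced. This follows by induction on $n$: countably many replies meet all the boxes $b(A)$, so $S$ is a countable union of sets of survivors.

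For each $g$, Observation~\ref{obs:sat} and Theorem~\ref{thm:main} give $\US^{\cap g}\lb\VS$. So for some $m$, every subset of $K_m(\US^{\cap g})$ of size less than $\nn(\VS)$ is countably pierced. The first $m$ levels multiply the number of points needed by a finite factor only. Hence the same holds in $K(\US^{\cap g})$ for every $g$, and $\nn(\VS)\leq\nn(\US)$.

Now suppose $\US\not\lb\VS$. If some condition forced $\{\dot A_\alpha\mid\alpha<\w_1\}$ to be pierced by points $\dot x^e$ $(e\in\w)$, then some $\dot x^e$ would satisfy the hypothesis of Lemma~\ref{lem:extract}. So $\PP$ forces $\nn(\US)=\aleph_1$.

Finally, any $\aleph_1$ boxes of $\VS$ in the extension are named by a problem of kind (I). Fix countably infinitely many stages at which it is used. Supports are finite, so by genericity each member of its pattern enters the generic filter at one of these stages. By compactness, the boxes selected by any one of these filters have a common point. These countably many points meet all the non-empty finite intersections, so $\nn(\VS)>\aleph_1$.
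\end{proof}

\begin{conclusion}
On graded sequences, three comparisons coincide: Keisler's order on the associated theories, the bounded gamified Kat\v{e}tov order, and the reverse of the order on the cardinals $\nn(\US)$ that holds in all forcing extensions.
\end{conclusion}

\section{Structure within Keisler's Order}\label{sec:structure}

From here on, we work only with the game. We first locate the bottom of the order. The answer parallels the description of the least basic topology in \cite[Proposition 3.1]{LvO13}.

\begin{corollary}
$T_{\US}$ is Keisler equivalent to the random graph iff all but finitely many $\U_k$ are trivial.
\end{corollary}

\begin{proof}
Let $\VS$ consist of upper sets on one-point sets. Then $T_{\VS}$ is saturated exactly by the ultrafilters with $\Sep$, as is the random graph. Solvability by $\VS^{\cap f}$ is just $0$-solvability. So $\US\lb\VS$ iff some $K_m(\US)$ has a common point.
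\end{proof}

\subsection{Intervals}

\begin{theorem}\label{thm:dense}
If $\US\lb\VS$ and $\VS\not\lb\US$, then $\mathcal{P}(\w)/\Fin$ embeds into the interval between $\US$ and $\VS$.
\end{theorem}

\begin{proof}
We choose successive intervals $J_i=[m_i,m'_i)$ of levels of $\VS$, for $i\geq1$, starting with $m_1=0$. Given $m_i$, let $\US_i$ consist of the first $m_i$ levels of $\VS$ followed by $\US$. By Observation~\ref{obs:sat} and Theorem~\ref{thm:main}, it is equivalent to $\US$. So $\VS\not\lb\US_i$, and there is $m'_i$ such that
\[
S_i=K_{m_i,m'_i}(\VS)\quad\text{is not $i$-solvable by }\US_i^{\cap i}.
\]
Choose $m_{i+1}\geq m'_i$ beyond which $\VS$ has the $i|S_i|$-intersection property.

For a set $Z$ of positive integers, let $\WS_Z$ interleave $\US$ with the levels of $\VS$ in $\bigcup_{i\in Z}J_i$. By Observation~\ref{obs:sat} and Theorem~\ref{thm:main}, we have $\US\lb\WS_Z\lb\VS$. For the same reason, $\WS_Z\lb\WS_{Z'}$ when $Z\setminus Z'$ is finite.

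Suppose that $Z\setminus Z'$ is infinite but $\WS_Z\lb\WS_{Z'}$. For large $i\in Z\setminus Z'$, the set $S_i$ is then $i$-solvable by $\WS_{Z'}^{\cap i}$. By Lemma~\ref{lem:solv}(iv), we can delete the levels coming from intervals after $J_i$. All remaining levels occur in $\US_i$. This contradicts the choice of $S_i$.
\end{proof}

\subsection{The complexity of Keisler equivalence}

\begin{theorem}\label{thm:Ksigma}
There is a Borel assignment of graded sequences $\US_h$ to the functions $h\in\prod_k\{0,\dots,k\}$ such that
\[
T_{\US_h}\tl T_{\US_{h'}}\iff h-h'\text{ is bounded above}.
\]
Hence every $K_\sigma$ equivalence relation is Borel reducible to Keisler equivalence. In particular, Keisler equivalence is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.
\end{theorem}

\begin{proof}
Choose positive integers recursively so that
\[
P_k=\prod_{i<k}r_i^{\,2^iM_i},\qquad r_k>(k+1)P_k+2k,\qquad M_k\geq r_k\log P_k.
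\]
Let $\US_h$ be a succession of blocks, where block $k$ consists of $2^{h(k)}M_k$ copies of $\OO_{r_k}$.

Suppose $h\leq h'+c$ with $c\in\w$. Split each block of $\US_h$ into $2^c$ parts, none longer than the corresponding block of $\US_{h'}$. Using one round for each part shows $\US_h\lb\US_{h'}$.

Conversely, let $m,f,n$ witness $\US_h\lb\US_{h'}$. Fix $k\geq f$ such that block $k$ of $\US_h$ lies beyond level $m$. Write $r=r_k$, $N=2^{h(k)}M_k$ and $N'=2^{h'(k)}M_k$. Let $S$ consist of the boxes that omit exactly one point at each level of block $k$, and are full elsewhere. Then $|S|\leq P_{k+1}$. So by Lemma~\ref{lem:solv}(iv), $S$ is $n$-solvable using only the blocks up to $k$.

Choose the replies uniformly at random. In each round, a surviving secret survives again with probability at least $\rho=P_k^{-1}(1-f/r)^{N'}$. So some sequence of replies leaves at least a fraction $\rho^n$ of $S$. These survivors have a common point, and each point lies in exactly a fraction $(1-1/r)^N$ of $S$. Thus $(1-1/r)^N\geq\rho^n$. Taking logarithms and using $f/r\leq1/2$ gives
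\[
\frac Nr\leq n\log P_k+\frac{2nfN'}{r},\qquad\text{and so}\qquad2^{h(k)}\leq n+2nf\,2^{h'(k)}.
\]
Hence $h-h'$ is bounded above.

Rosendal \cite{Ros05} showed that every $K_\sigma$ equivalence relation is Borel reducible to the relation ``$|h-h'|$ is bounded'' on this space. One such relation is $E_1$, eventual equality of sequences of reals. By \cite{KL97}, $E_1$ is not Borel reducible to any orbit equivalence relation of a Borel action of a Polish group.
\end{proof}

\subsection{Fubini powers are needed}

\begin{theorem}\label{thm:fubini}
Every graded $\VS$ is $\lb$-equivalent to $\US=(\V_k\otimes\V_k)_k$. For some $\VS$, the relation $\US\lb\VS$ has no witness with $n=1$.
\end{theorem}

\begin{proof}
To solve a box $A$ of $\US$, first query the set of first coordinates whose section in $A_k$ belongs to $\V_k$, at each level $k$. Then query the sections at the reply. So $\US\lb\VS$ with $n=2$. The converse needs one round, querying the product of each $B_k\in\V_k$ with the full set.

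For the example, let block $k\geq1$ of $\VS$ consist of $M_k$ copies of $\OO_{r_k}$, where $M_k=\prod_{1\leq i<k}2^{r_iM_i}$. Put $s_k=\lfloor(r_k-1)/k\rfloor$ and $\sigma_k=\lfloor(s_k-1)/2\rfloor$. The upper set $\OO_{r_k}^{\cap k}$ has the $s_k$-intersection property. Choose $r_k$ so large that $s_k$ exceeds both $k$ and the number of boxes of $\US$ supported on earlier blocks, and
\begin{equation}\label{eq:large}
(r_k+1)^{kM_k}<\exp(\sigma_k^2/r_k).
\end{equation}

Suppose there is a witness with $n=1$. For large $k$, the boxes of $\US$ supported on block $k$ are $1$-solvable by $\VS^{\cap k}$. By Lemma~\ref{lem:solv}(iv), the query uses only the blocks up to $k$. Fix such a $k$, and drop the subscripts on $r,s,\sigma,M$.

\step{Step 1: Removing the earlier blocks.} Colour each secret by the part of its query in the earlier blocks. There are at most $M$ colours, which we index by the $M$ levels of the block. For some $i$, the secrets of colour $i$ project onto all of $\OO_r\otimes\OO_r$ at level $i$. Otherwise, choosing an omitted value at each level would give a secret with no colour.

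We obtain a map $w\colon\OO_r\otimes\OO_r\to(\OO_r^{\cap k})^M$ such that a family has a common point whenever its image does. For each value $v$ of $w$, let $C_v$ be the intersection of the sets $A$ with $w(A)=v$. There are at most $(r+1)^{kM}$ sets $C_v$. Any $s$ of them have a common point, and every member of $\OO_r\otimes\OO_r$ contains one.

\step{Step 2: Counting.} Call the sets $\{x\}\times r$ \emph{columns}. The complement of a column belongs to $\OO_r\otimes\OO_r$, and so does the complement of the graph of a function $r\to r$. So each column and each graph is disjoint from some $C_v$.

Each $C_v$ has more than $\sigma$ points in each of more than $\sigma$ columns. Otherwise it is covered by $\sigma$ columns and $\sigma$ graphs, and we find $2\sigma+1\leq s$ of our sets with empty intersection. Hence the graph of a uniformly random function misses $C_v$ with probability at most $(1-\sigma/r)^\sigma\leq\exp(-\sigma^2/r)$. Every graph misses some $C_v$, which contradicts \eqref{eq:large}.
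\end{proof}

\begin{conclusion}
As with the gamified Kat\v{e}tov order, Keisler's order on this family does not distinguish an object from its Fubini square. For this reason it is strictly coarser than its one-round version. It remains fine enough to contain $\mathcal{P}(\w)/\Fin$ in every non-trivial interval.
\end{conclusion}

\section{Further Discussion and Questions}

\subsection{Model Theory}
The framework of \cite[\S2]{MS21} also allows trees in which the graph above a pair of nodes depends on those nodes. Theorem~\ref{mA} does not cover these theories.

\begin{problem}
Determine Keisler's order on the theories of all parameters of \cite{MS21}.
\end{problem}

\begin{discussion}
The product structure of $\US$ was used twice. In Theorem~\ref{thm:positive}, it let us give every secret the same generic beginning. In Lemma~\ref{lem:extract}, it made an open set of boxes as hard to solve as a whole tail. A first test case is the weakening of $\Sat(\US)$ that asks for a common point at a single nonstandard level. There one forcing condition can decide the whole secret, and the extraction argument gives no information.
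\end{discussion}

\subsection{Category Theory}
The gamified Kat\v{e}tov order arose from subtoposes of the Effective Topos, where the number of queries is unbounded and each reply is a natural number. In our game the number of queries is bounded and each reply is an infinite sequence.

\begin{problem}
Is there a realisability topos in which $\lb$ is the order of a natural family of Lawvere--Tierney topologies?
\end{problem}

\subsection{Combinatorial Set Theory}
By Observation~\ref{obs:sat}, interleaving gives joins in $\lb$. By Theorem~\ref{thm:dense}, the order has no covers.

\begin{problem}
Does every pair of graded sequences have a greatest lower bound in $\lb$? Can the intersection parameter $f$ in Definition~\ref{def:lb} always be taken to be $1$, at the cost of more rounds?
\end{problem}

\end{document}
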